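\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=140mm]{geometry}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NP}{\mathcal{NP}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\BMOA}{\mathrm{BMOA}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Nehari--Page $\BMOA$ and operator Carleson measures:\\ two decomposition theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

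\begin{abstract}
Let $\phi$ be an analytic function on the disc whose values are operators on a Hilbert space. We prove that the Hankel operator $\Gamma_\phi$ is bounded if and only if $\phi$ is the sum of a bounded analytic function and a function which, together with its adjoint, satisfies the anti-analytic Carleson embedding condition. Rydhe showed that the two embedding conditions are sufficient, and that a bounded analytic function may violate them. Our theorem says that this is the only obstruction to their necessity. We deduce a form of Carleson's embedding theorem that holds in infinite dimensions: a positive operator measure has finite Carleson intensity if and only if it is dominated by the sum of two measures, one giving a bounded analytic embedding and the other a bounded anti-analytic embedding. Both results rest on a dimension-free trace norm inequality for matrix polynomials.
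\end{abstract}

\section{Introduction}

Let $\HC$ be a separable Hilbert space, of finite or infinite dimension, and let $\LC$ be the algebra of bounded operators on it. We write $\Hol(\LC)$ for the $\LC$-valued analytic functions on the unit disc $\D$, and $H^\infty(\LC)$ for the bounded ones. The $\HC$-valued polynomials of norm one in the Hardy space $H^2(\HC)$ form the set $\PC_1$. Normalized arc length on the circle $\T$ is $m$, area measure is $dA$, and $P_+$ is the Riesz projection. For $\phi=\sum_k\hat\phi(k)z^k$ we put
\[
D\phi=(z\phi)'=\sum_{k\ge0}(1+k)\hat\phi(k)z^k,\qquad \phi^\#(z)=\phi(\bar z)^*.
\]
The constants implicit in $\lesssim$ and $\approx$ are absolute. In particular, they never depend on a dimension.

\subsection{Hankel operators}
The Hankel operator with symbol $\phi\in\Hol(\LC)$ acts on polynomials by
\[
\Gamma_\phi f(z)=\sum_{i\ge0}\Big(\sum_{j\ge0}\hat\phi(i+j)\hat f(j)\Big)z^i.
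\]
The symbols for which $\Gamma_\phi$ is bounded on $H^2(\HC)$ form the \emph{Nehari--Page space} $\BMOA_{\NP}(\LC)$. By the theorem of Nehari and Page \cite{Page},
\begin{equation}\label{Eq:Page}
\|\Gamma_\phi\|=\min\{\|b\|_{L^\infty(\T,\LC)}:P_+b=\phi\}.
\end{equation}

\subsection{Carleson embeddings}
Let $\mu$ be a positive $\LC$-valued Borel measure on $\D$, countably additive in the weak operator topology. For an arc $I\subseteq\T$ let $Q_I=\{r\zeta:\zeta\in I,\ 1-m(I)\le r<1\}$. The \emph{intensity} of $\mu$, and its \emph{analytic} and \emph{anti-analytic embedding constants}, are
\begin{gather*}
\|\mu\|_{\rm int}=\sup_I\frac{\|\mu(Q_I)\|}{m(I)},\\
\|\mu\|_{+}=\sup_{f\in\PC_1}\int_\D\langle d\mu(z)f(z),f(z)\rangle,\qquad
\|\mu\|_{-}=\sup_{f\in\PC_1}\int_\D\langle d\mu(z)f(\bar z),f(\bar z)\rangle.
\end{gather*}
Testing on reproducing kernels gives $\|\mu\|_{\rm int}\lesssim\|\mu\|_\pm$. For $\HC=\C$ the three quantities are comparable, by Carleson's theorem. Nazarov, Treil and Volberg \cite{NTV} showed that in infinite dimensions finite intensity does not imply a bounded embedding, and the sharp logarithmic growth in the dimension was found in \cite{NPTV}. Rydhe \cite{Rydhe} proved that a bounded analytic embedding need not be accompanied by a bounded anti-analytic one.

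\subsection{Notions of $\BMOA$}
For scalar symbols, Fefferman's theorem tells us that $\Gamma_\phi$ is bounded exactly when $|D\phi|^2(1-|z|^2)\,dA$ is a Carleson measure. For operator symbols the various definitions of $\BMOA$ separate, and the natural candidates for a replacement of Fefferman's criterion have turned out to be too strong or too weak; see \cite{BP,GPTV,Mei,NPTV,Rydhe}. The work closest to ours is \cite{Rydhe}, which studies the following class.

\begin{definition}
A function $\phi\in\Hol(\LC)$ belongs to $\BMOA_\CC(\LC)$ if
\[
\|\phi\|_\CC^2=\sup_{f\in\PC_1}\int_\D\|(D\phi)(z)f(\bar z)\|^2(1-|z|^2)\,dA(z)<\infty.
\]
It belongs to $\BMOA_{\CC^\#}(\LC)$ if $\|\phi^\#\|_\CC<\infty$.
\end{definition}

We shall use the first order case of the main theorem of \cite{Rydhe}, which builds on a theorem of Aleman and Perfekt \cite{AP}.

\begin{proposition}[\cite{Rydhe}]\label{Prop:Rydhe}
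For $\phi\in\Hol(\LC)$ one has $\|\phi\|_\CC\approx\|D\Gamma_{D^{-1}\phi}\|$, the latter being the operator norm on $H^2(\HC)$.
\end{proposition}

Comparing matrix entries gives
\begin{equation}\label{Eq:Leibniz}
\Gamma_\phi=(1-D^{-1})D\Gamma_{D^{-1}\phi}+(D\Gamma_{D^{-1}\phi^\#})^*.
\end{equation}
Hence, as observed in \cite{Rydhe}, $\BMOA_\CC(\LC)\cap\BMOA_{\CC^\#}(\LC)\subseteq\BMOA_\NP(\LC)$. An example of Davidson and Paulsen \cite{DP} is used there to show that the inclusion is strict in infinite dimensions, because $H^\infty(\LC)\not\subseteq\BMOA_\CC(\LC)$. A concrete description of $\BMOA_\NP(\LC)$ is left open.

\subsection{Main results and corollaries}
We prove that adding the bounded analytic functions turns this inclusion into an equality.

\begin{theorem}\label{Thm:Hankel}
Let $\HC$ be a separable Hilbert space and $\phi\in\Hol(\LC)$. Then $\Gamma_\phi$ is bounded if and only if $\phi=\psi+\rho$, where $\psi$ is a bounded analytic function and both $\rho$ and $\rho^\#$ satisfy the anti-analytic Carleson embedding condition. That is,
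\[
\BMOA_\NP(\LC)=H^\infty(\LC)+\big(\BMOA_\CC(\LC)\cap\BMOA_{\CC^\#}(\LC)\big).
\]
Moreover,
\[
\|\Gamma_\phi\|\approx\inf_{\phi=\psi+\rho}\big(\|\psi\|_\infty+\|\rho\|_\CC+\|\rho^\#\|_\CC\big).
\]
\end{theorem}

In contrast with \eqref{Eq:Page}, no singular integral appears: each summand is subject only to a size condition. For $\HC=\C$ one may take $\psi=0$, and the statement is Fefferman's. In infinite dimensions neither summand can be omitted. Our proof obtains the decomposition by duality, and gives no formula for it.

\begin{remark}
No criterion can depend only on the sizes of the dyadic blocks $\sum_{2^j\le k<2^{j+1}}\hat\phi(k)z^k$. To see this we adapt the example in \cite{DP}. Let $a_{kl}=1/(k-l)$ for $k\ne l$, let $a_{kk}=0$, and let $\phi(z)$ be the matrix $[a_{kl}z^{2\cdot4^k+4^l}]_{k,l\ge0}$. Then $\phi\in H^\infty(\LC)$. Changing the sign of the blocks with even $j$ replaces $a_{kl}$ by $|a_{kl}|$. Testing the new Hankel operator on the orthonormal systems $(z^{4^l}e_l)$ and $(z^{2\cdot4^k}e_k)$ produces the unbounded matrix $[|a_{kl}|]$. Theorem \ref{Thm:Hankel} confines all such cancellation to the summand $\psi$.
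\end{remark}

By Proposition \ref{Prop:Rydhe}, the theorem can be restated for the operators $D\Gamma_\phi$ and $\Gamma_\phi D$ that occur in the Halmos similarity problem \cite{DP}.

\begin{corollary}
The operator $\Gamma_{D\phi}$ is bounded if and only if $\phi=\phi_1+\phi_2$, where $D\phi_1\in H^\infty(\LC)$ and both $D\Gamma_{\phi_2}$ and $\Gamma_{\phi_2}D$ are bounded.
\end{corollary}

Our second result identifies what the intensity condition means in infinite dimensions.

\begin{theorem}\label{Thm:Carleson}
Let $\HC$ be a separable Hilbert space and $\mu$ a positive $\LC$-valued measure on $\D$. Then $\mu$ has finite intensity if and only if $\mu\le\mu_++\mu_-$ for positive $\LC$-valued measures $\mu_\pm$ such that the analytic embedding for $\mu_+$ and the anti-analytic embedding for $\mu_-$ are bounded. Moreover,
\[
\|\mu\|_{\rm int}\approx\inf_{\mu\le\mu_++\mu_-}\big(\|\mu_+\|_++\|\mu_-\|_-\big).
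\]
\end{theorem}

By \cite{NTV} and reflection, neither term suffices alone. Thus the difference between the two embeddings, discovered in \cite{Rydhe}, accounts for the whole failure of Carleson's theorem.

For a matrix function $F$ on $\T$, let $\|F\|_p^p=\int_\T\tr|F|^p\,dm$. Applying the two embeddings column by column, we get a Carleson inequality without logarithmic loss.

\begin{corollary}
Let $\HC=\C^N$. Suppose that $F,G$ are matrix polynomials, and that $W$ is a Borel matrix function on $\D$ with $0\le W\le FF^*$ and $W\le G^*G$. Then
\[
\int_\D\tr(W\,d\mu)\lesssim\|\mu\|_{\rm int}\big(\|F\|_2^2+\|G\|_2^2\big).
\]
\end{corollary}

Everything is derived from the next inequality.

\begin{theorem}\label{Thm:Inequality}
Let $X$ and $Z$ be $N\times N$ matrix polynomials that vanish at the origin. Suppose that $X'=g'h$, where $g$ and $h$ are matrix polynomials of sizes $N\times r$ and $r\times N$. Then
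\[
\|X\|_1\lesssim\|X+Z^*\|_1+\|g\|_2\|h\|_2.
\]
\end{theorem}

For $N=1$ the second term suffices, by the square function description of $H^1$. For large $N$ neither term controls $\|X\|_1$. The point is that they cannot both be much smaller than it.

The proof truncates $X$ at every height by means of outer functions. This device is familiar from the interpolation theory of Hardy spaces and from Bourgain's work on the disc algebra \cite{Bourgain}; see \cite{Pisier} for operator-valued interpolation. We integrate a logarithmic determinant over all heights and exploit near-equality in an estimate for it. That idea was suggested by Matsaev's results on Volterra operators \cite{GK} and by Kotani theory \cite{Kotani}, although no theorem from these subjects is used.

Section \ref{Sec:Prelim} collects notation and two lemmata. Theorems \ref{Thm:Inequality} and \ref{Thm:Hankel} are proved in Section \ref{Sec:Hankel}, and Theorem \ref{Thm:Carleson} in Section \ref{Sec:Carleson}.

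\section{Preliminaries and further notation}\label{Sec:Prelim}

In this section functions take values in finite, possibly rectangular, matrices. We write $H^\infty$ for the bounded analytic ones, identified with their boundary values, and $\|F\|_\infty$ for the supremum of the operator norm. The singular values of a matrix $T$ are $s_k(T)$, and its Hilbert--Schmidt norm is $\|T\|_{\rm HS}$. We put
\[
\tau(F)=\int_\T\tr F\,dm,\qquad d\sigma=\frac1\pi\log\frac1{|z|^2}\,dA,\qquad \|\omega\|_\sigma^2=\int_\D\|\omega\|_{\rm HS}^2\,d\sigma.
\]
For a function $w$ that is smooth on $\overline\D$, Green's formula reads
\begin{equation}\label{Eq:Green}
\int_\T w\,dm-w(0)=\int_\D\partial\bar\partial w\,d\sigma.
\end{equation}
In particular $\|F'\|_\sigma=\|F-F(0)\|_2\le\|F-c\|_2$ for $F\in H^\infty$ and every constant $c$. By the product rule,
\begin{equation}\label{Eq:Product}
\|F'G\|_\sigma\le2\|F\|_\infty\|G\|_2,\qquad\|GF'\|_\sigma\le2\|F\|_\infty\|G\|_2,\qquad F,G\in H^\infty.
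\end{equation}
This fails when $G$ is anti-analytic, but a standard $L^4$ estimate survives.

\begin{lemma}\label{Lem:L4}
If $G\in H^\infty$ and $K$ is bounded and harmonic, then $\|G'K\|_\sigma\le\sqrt2\,\|G\|_4\|K\|_4$.
\end{lemma}

\begin{proof}
By dilation and Fatou's lemma we may assume that $G$ and $K$ extend past $\T$. Since
\[
\partial\bar\partial\tr\big((G^*G)^2\big)=2\|G'G^*\|_{\rm HS}^2+2\|G^*G'\|_{\rm HS}^2,
\]
we have $\|G^*G'\|_\sigma^2\le\frac12\|G\|_4^4$. Let $W$ be the Poisson extension of $KK^*|_\T$. Then $KK^*\le W$ in $\D$, and $\|\partial W\|_\sigma^2\le\frac12\|W\|_2^2=\frac12\|K\|_4^4$. Apply \eqref{Eq:Green} to the nonnegative function $\tr(G^*GW)$, for which
\[
\partial\bar\partial\tr(G^*GW)=\tr(G'^*G'W)+2\re\tr(G'^*G\,\partial W).
\]
We obtain
\[
\|G'K\|_\sigma^2\le\int_\D\tr(G'^*G'W)\,d\sigma\le\tau(G^*GW)+2\|G^*G'\|_\sigma\|\partial W\|_\sigma\le2\|G\|_4^2\|K\|_4^2.\qedhere
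\]
\end{proof}

For $x\ge0$ let $\Lambda(x)=\log(1+x)-x/(1+x)$. Since $\Lambda'(x)=x/(1+x)^2$, this function is increasing, and $\frac18\min(1,x)^2\le\Lambda(x)\le\frac12x^2$. For $s\ge0$ we have
\begin{equation}\label{Eq:Integrals}
\begin{aligned}
\int_0^\infty\log\Big(1+\frac{s^2}{\lambda^2}\Big)d\lambda&=\pi s,&\qquad\int_0^\infty\frac{s^2}{\lambda^2+s^2}\,d\lambda&=\frac{\pi s}2,\\
\int_0^\infty\min\Big(1,\frac s\lambda\Big)^2d\lambda&=2s,&\int_0^\infty\Lambda\Big(\frac s\lambda\Big)d\lambda&=s.
\end{aligned}
\end{equation}

\begin{lemma}\label{Lem:Outer}
Let $W\ge0$ be a bounded measurable square matrix function on $\T$. There is a unique $p$, invertible in $H^\infty$, such that $p^*p=(1+W)^{-1}$ on $\T$ and $p(0)$ is positive. It satisfies $\|p\|_\infty\le1$ and $p(1+W)p^*=1$. With $t=1-p(0)$,
\begin{gather}
2\tr t+\tr t^2\le\tau\log(1+W),\label{Eq:Det}\\
\|1-p\|_2^2=2\tr t-\tau\big(W(1+W)^{-1}\big)\le\tau\Lambda(W).\label{Eq:Cost}
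\end{gather}
\end{lemma}

\begin{proof}
Existence and uniqueness are the factorization theorem of Wiener and Masani \cite{WM}. We have $0\le t<1$, and $\det p$ is invertible in $H^\infty$. Therefore $\tau\log(1+W)=-2\tr\log(1-t)$, which gives \eqref{Eq:Det}. For \eqref{Eq:Cost}, write $\|1-p\|_2^2=\tau(2-p-p^*)-\tau(1-p^*p)$ and use \eqref{Eq:Det}.
\end{proof}

If $F\in H^\infty$ and $W=FF^*/s^2$, then $\|pF\|_\infty\le s$. We say that $p$ \emph{truncates $F$ from the left at height $s$}. By transposition the lemma has a right-hand version, with $qq^*=(1+W)^{-1}$. For $W=F^*F/s^2$ it gives $\|Fq\|_\infty\le s$, and we say that $q$ truncates $F$ from the right.

\section{Proof of Theorems \ref{Thm:Inequality} and \ref{Thm:Hankel}}\label{Sec:Hankel}

Given a square matrix polynomial $A$, let $u$ and $v$ truncate $A$ at height $1$ from the left and from the right, respectively. Put $\Phi=uA$ and $\Psi=Av$. On $\T$ we have
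\begin{equation}\label{Eq:Isometry}
uu^*+\Phi\Phi^*=1,\qquad v^*v+\Psi^*\Psi=1,
\end{equation}
so all four functions are contractive. Define
\begin{equation}\label{Eq:Omega}
\omega(A)=uA'v=\Phi'v-u'\Psi,
\end{equation}
and
\begin{align*}
L(A)&=\tau\log(1+AA^*),\\
M(A)&=\tau\big(AA^*(1+AA^*)^{-1}\big)=\|\Phi\|_2^2,\\
E(A)&=\Big(\int_\T\sum_k\min\big(1,s_k(A+A^*)\big)^2\,dm\Big)^{1/2},\\
\Delta(A)&=2\big(L(A)-2M(A)\big)+8E(A)L(A)^{1/2}+E(A)^2.
\end{align*}
From \eqref{Eq:Integrals} we get
\begin{equation}\label{Eq:Heights}
\begin{gathered}
\int_0^\infty L(A/\lambda)\,d\lambda=2\int_0^\infty M(A/\lambda)\,d\lambda=\pi\|A\|_1,\\
\int_0^\infty E(A/\lambda)^2\,d\lambda=2\|A+A^*\|_1.
\end{gathered}
\end{equation}

The plan is to estimate $\omega(X/\lambda)$ in two ways. If $\|X+Z^*\|_1$ is small compared with $\|X\|_1$, then at most heights $\omega$ is close to $\Phi'$, and so it carries the full norm of $X$. The model is a function $A$ with positive real part that is skew-adjoint on $\T$. For such a function $u=v=(1+A)^{-1}$, up to normalization, and $\omega=\Phi'$. If instead $\|g\|_2\|h\|_2$ is small, then $\omega$ is small at most heights. The two lemmata below make this precise. Their proofs are given in Subsections \ref{Sub:Small} and \ref{Sub:Rigid}.

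\begin{lemma}\label{Lem:Small}
Let $X'=g'h$ be as in Theorem \ref{Thm:Inequality}, with $\|g\|_2^2=\|h\|_2^2=w$, and let $0<\kappa\le1$. There is a continuous function $R\ge0$ on $(0,\infty)$ such that $\int_0^\infty R\,d\lambda\lesssim w/\kappa$ and
\[
\|\omega(X/\lambda)\|_\sigma^2\lesssim R(\lambda)+\kappa^2L(X/\lambda),\qquad\lambda>0.
\]
\end{lemma}

\begin{lemma}\label{Lem:Rigid}
If $A(0)=0$, then $\Delta(A)\ge0$, and
\[
\|\Phi'-\omega(A)\|_\sigma^2\lesssim L(A)^{15/16}\Delta(A)^{1/16}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Thm:Inequality}]
Write $x=\|X\|_1$ and $y=\|X+Z^*\|_1$. We may assume that $y<x$ and, after rescaling $g$ and $h$, that $\|g\|_2^2=\|h\|_2^2=w$. Let
\[
Y=\begin{pmatrix}0&X\\Z&0\end{pmatrix}.
\]
Then $\|Y\|_1\le3x$ and $\|Y+Y^*\|_1=2y$. By \eqref{Eq:Heights}, the term $L-2M$ in $\Delta(Y/\lambda)$ has integral zero. The Cauchy--Schwarz inequality therefore gives
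\begin{equation}\label{Eq:Deficit}
\int_0^\infty\Delta(Y/\lambda)\,d\lambda\lesssim\sqrt{xy}.
\end{equation}

Both $YY^*$ and $Y^*Y$ are block diagonal, and hence so are the truncating functions of $Y/\lambda$. It follows that the upper right block of $\Phi'-\omega$ for $Y/\lambda$ is the function $\Phi'-\omega$ for $X/\lambda$. Since $X(0)=0$, the latter $\Phi$ satisfies $\|\Phi'\|_\sigma^2=M(X/\lambda)$. The two lemmata now yield
\[
M(X/\lambda)\lesssim R(\lambda)+\kappa^2L(X/\lambda)+L(Y/\lambda)^{15/16}\Delta(Y/\lambda)^{1/16}.
\]
Integrate in $\lambda$, using \eqref{Eq:Heights}, \eqref{Eq:Deficit} and H\"older's inequality. With an absolute constant $C\ge1$,
\[
x\le C\big(w/\kappa+\kappa^2x+(y/x)^{1/32}x\big).
\]
Fix $\kappa$ by $C\kappa^2=1/4$. If $C(y/x)^{1/32}\le1/4$, then $x\le2Cw/\kappa$. Otherwise $x\le(4C)^{32}y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Hankel}]
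If $\phi=\psi+\rho$, then $\|\Gamma_\phi\|\lesssim\|\psi\|_\infty+\|\rho\|_\CC+\|\rho^\#\|_\CC$ by \eqref{Eq:Page}, \eqref{Eq:Leibniz} and Proposition \ref{Prop:Rydhe}. For the converse, let $\|\Gamma_\phi\|\le1$. It is enough to find $\psi\in H^\infty(\LC)$ such that $\rho=\phi-\psi$ satisfies
\begin{equation}\label{Eq:Goal}
\|\psi\|_\infty+\|D\Gamma_{D^{-1}\rho}\|\lesssim1.
\end{equation}
Indeed, then $\|\Gamma_\rho\|\lesssim1$, so that $\|D\Gamma_{D^{-1}\rho^\#}\|\lesssim1$ by \eqref{Eq:Leibniz}, and Proposition \ref{Prop:Rydhe} applies to both $\rho$ and $\rho^\#$.

Suppose first that $\HC=\C^N$. On the space of $N\times N$ matrix polynomials consider the seminorms
\[
n_1(X)=\inf_Q\|X+Q\|_1,\qquad n_2(X)=\inf\Big\{\sum_i\|g_i\|_2\|h_i\|_2:DX=\sum_i(Dg_i)h_i\Big\}.
\]
Here $Q$ runs over the trigonometric matrix polynomials with only negative frequencies, the sums are finite, and $g_i$ and $h_i$ are column and row polynomials.

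Given $Q$, define the polynomial $Z$ by $Z^*=zQ-\hat Q(-1)$ on $\T$. Then $Z(0)=0$. Since $\hat Q(-1)$ is the mean of $z(X+Q)$, we have $\|zX+Z^*\|_1\le2\|X+Q\|_1$. Given a representation of $DX$, rescale so that $\|g_i\|_2=\|h_i\|_2$, and assemble the columns and rows into matrices $g$ and $h$. Then $(zX)'=(zg)'h$, and $\|g\|_2\|h\|_2=\sum_i\|g_i\|_2\|h_i\|_2$. Theorem \ref{Thm:Inequality}, applied to $zX$, gives $\|X\|_1\lesssim n_1(X)+n_2(X)$.

Put $\langle X,\phi\rangle=\sum_k\tr(\hat\phi(k)^*\hat X(k))$. By \eqref{Eq:Page},
\[
|\langle X,\phi\rangle|\le\|X\|_1\lesssim n_1(X)+n_2(X).
\]
The Hahn--Banach theorem splits this functional as $\ell_1+\ell_2$, with $|\ell_j|\lesssim n_j$. Extend $\ell_1$ by zero on the negative frequencies. The extension is bounded for $\|\cdot\|_1$, so $\ell_1=\langle\cdot,\psi\rangle$ for some $\psi\in H^\infty$ with $\|\psi\|_\infty\lesssim1$. Thus $\ell_2=\langle\cdot,\rho\rangle$. For $f,g\in\PC_1$, take $h(z)=f(\bar z)^*$ and $X=D^{-1}((Dg)h)$. Then $n_2(X)\le1$, and
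\[
\langle X,\rho\rangle=\sum_{i,j}\frac{1+i}{1+i+j}\big\langle\hat g(i),\hat\rho(i+j)\hat f(j)\big\rangle=\langle g,D\Gamma_{D^{-1}\rho}f\rangle.
\]
This proves \eqref{Eq:Goal} in finite dimensions.

In general, let $P_N$ be the projection onto the first $N$ vectors of an orthonormal basis, and decompose $P_N\phi P_N=\psi_N+\rho_N$ as above. Along a subsequence, the Taylor coefficients of $\psi_N$ converge in the weak operator topology to those of a function $\psi$ with $\|\psi\|_\infty\lesssim1$. The coefficients of $\rho_N$ then converge to those of $\rho=\phi-\psi$. The last displayed sum is finite, so \eqref{Eq:Goal} passes to the limit.
\end{proof}

\subsection{Proof of Lemma \ref{Lem:Small}}\label{Sub:Small}
Set
\[
R(\lambda)=\tau\Lambda\Big(\frac{gg^*}{\kappa\lambda}\Big)+\tau\Lambda\Big(\frac{h^*h}{\kappa\lambda}\Big)+\tau\Lambda\Big(\frac{|gh|^2}{\kappa^2\lambda^2}\Big).
\]
By \eqref{Eq:Integrals}, its integral is $(2w+\frac\pi2\|gh\|_1)/\kappa\lesssim w/\kappa$.

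Fix $\lambda$, and let $u,v,\Phi,\Psi,\omega$ and $L$ belong to $A=X/\lambda$. The second expression in \eqref{Eq:Omega} involves only contractive analytic functions. Hence \eqref{Eq:Product} gives
\begin{equation}\label{Eq:Uniform}
\|F\omega\|_\sigma\le4\|F\|_2,\qquad\|\omega F\|_\sigma\le4\|F\|_2,\qquad F\in H^\infty.
\end{equation}
This allows us to truncate further. Let $p$ truncate $ug$ from the left at height $\sqrt{\kappa\lambda}$. Let $q_1$ truncate $hv$ from the right at the same height, and let $q_2$ truncate $ghvq_1$ from the right at height $\kappa\lambda$. Put $q=q_1q_2$. Multiplication by a contraction does not increase singular values, so \eqref{Eq:Cost} gives $\|1-p\|_2^2+\|1-q\|_2^2\lesssim R(\lambda)$. Since $\omega-p\omega q=(1-p)\omega+p\omega(1-q)$, it follows from \eqref{Eq:Uniform} that
\[
\|\omega-p\omega q\|_\sigma^2\lesssim R(\lambda).
\]

Now let $G=pug$ and $H=hvq$. The hypothesis $X'=g'h$ gives
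\[
\lambda\,p\omega q=pu\,g'h\,vq=G'H-(pu)'\,ghvq.
\]
On $\T$ we have $s_k(G)^2\le\min(\kappa\lambda,s_k(g)^2)$, and likewise for $H$ and $h$. By Lemma \ref{Lem:L4} and the lower bound for $\Lambda$,
\[
\|G'H\|_\sigma^2\le\|G\|_4^4+\|H\|_4^4\le8\kappa^2\lambda^2R(\lambda).
\]
Finally, $\|ghvq\|_\infty\le\kappa\lambda$, and $\|1-u\|_2^2\le L$ by \eqref{Eq:Cost}. Therefore
\[
\|(pu)'ghvq\|_\sigma^2\le\kappa^2\lambda^2\|1-pu\|_2^2\lesssim\kappa^2\lambda^2\big(R(\lambda)+L\big).
\]
Together these estimates prove the lemma.\qed

\subsection{Proof of Lemma \ref{Lem:Rigid}}\label{Sub:Rigid}
A small product $ab$ does not in general have a small paraproduct $a'b$. We first show that it does when $1-a$ is contractive.

\begin{lemma}\label{Lem:Disjoint}
Let $a,b\in H^\infty$ be square, with $\|1-a\|_\infty\le1$ and $\|b\|_\infty\le3$. Suppose that $\|a\|_2\le\ell$, $\|b\|_2\le\ell$ and $\|ab\|_2\le\delta\ell$, where $0\le\delta\le1$. Then $\|a'b\|_\sigma\lesssim\delta^{1/16}\ell$.
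\end{lemma}

\begin{proof}
Dilation preserves the hypotheses, so we may assume that $a$ and $b$ extend past $\T$. Since $1-a$ is contractive, $aa^*\le a+a^*$ and $a^*a\le a+a^*$ on $\overline\D$. Put $c=ab$ and $d=a^*b$. The first inequality gives
\begin{equation}\label{Eq:dd}
d^*d\le b^*c+c^*b\quad\text{on }\overline\D.
\end{equation}
In particular $\|d\|_2^2\le2\delta\ell^2$. By Lemma \ref{Lem:L4} and the bound $\|F\|_4^2\le\|F\|_\infty\|F\|_2$, we have $\|b'c^*\|_\sigma\lesssim\delta^{1/2}\ell$. So \eqref{Eq:dd} also gives
\[
\|b'd^*\|_\sigma^2\le2\|b'b^*\|_\sigma\|b'c^*\|_\sigma\lesssim\delta^{1/2}\ell^2.
\]
Next,
\[
\partial\bar\partial\tr(d^*d)=\|a^*b'\|_{\rm HS}^2+\|a'^*b\|_{\rm HS}^2+2\re\tr(a'^*b'd^*).
\]
From \eqref{Eq:Green} we obtain
\[
\|a^*b'\|_\sigma^2\le\|d\|_2^2+2\|a'\|_\sigma\|b'd^*\|_\sigma\lesssim\delta^{1/4}\ell^2.
\]
The inequality $a^*a\le a+a^*$ now yields $\|ab'\|_\sigma^2\le2\|b'\|_\sigma\|a^*b'\|_\sigma\lesssim\delta^{1/8}\ell^2$. Since $a'b=c'-ab'$ and $\|c'\|_\sigma\le\delta\ell$, we are done.
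\end{proof}

We turn to Lemma \ref{Lem:Rigid}, and drop the argument $A$ from the notation. Define
\[
\theta_\pm=u(1\pm A),\qquad\tilde\theta_\pm=(1\pm A)v,\qquad a_\pm=1-\theta_\pm,\qquad\tilde a_\pm=1-\tilde\theta_\pm.
\]
Thus $\Phi=\frac12(a_--a_+)$ and $u=1-\frac12(a_++a_-)$, with the same formulas for $\Psi$ and $v$ in terms of $\tilde a_\pm$. Substitution in \eqref{Eq:Omega} gives
\begin{equation}\label{Eq:Wronskian}
\omega-\Phi'=\tfrac12\big(a_+'\tilde a_--a_-'\tilde a_+\big).
\end{equation}
We estimate the right-hand side in four steps.

\medskip
\emph{Step 1: the functions $\theta_\pm$ are nearly unitary.}
By \eqref{Eq:Isometry}, on $\T$ we have
\[
\theta_\pm\theta_\pm^*=1\pm\varepsilon,\qquad\text{where }\varepsilon=u(A+A^*)u^*.
\]
Both sides are positive for either sign, so $\|\varepsilon\|_\infty\le1$. Consequently $\|\theta_\pm\|_\infty\le\sqrt2$ and $\|a_\pm\|_\infty\le3$. Also $s_k(\varepsilon)\le s_k(A+A^*)$, whence $\|\varepsilon\|_2\le E$. For a square matrix $T$, the matrices $TT^*$ and $T^*T$ have the same eigenvalues. Thus
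\begin{equation}\label{Eq:Unitary}
\|\theta_\pm\theta_\pm^*-1\|_2=\|\theta_\pm^*\theta_\pm-1\|_2\le E.
\end{equation}
Equivalently, $a_\pm a_\pm^*$ and $a_\pm^*a_\pm$ lie within distance $E$ of $a_\pm+a_\pm^*$ in the norm $\|\cdot\|_2$.

\medskip
\emph{Step 2: the products of $a_+$ with $a_-$ are small.}
Let $t=1-u(0)$. Since $A(0)=0$, we have $a_\pm(0)=t$. Moreover $a_\pm=(1-u)\mp\Phi$, and $\|1-u\|_2^2=2\tr t-M$ by \eqref{Eq:Cost}. Hence
\begin{gather*}
\|a_+\|_2^2+\|a_-\|_2^2=4\tr t\le2L,\\
\tau(a_+a_-)=\tr t^2,\qquad\re\tau(a_+a_-^*)=2\tr t-2M.
\end{gather*}
Combining the last two identities with \eqref{Eq:Det}, we arrive at the key estimate
\begin{equation}\label{Eq:Key}
\tau\big((a_++a_+^*)(a_-+a_-^*)\big)=2\tr t^2+4\tr t-4M\le2(L-2M).
\end{equation}

Let $\Pi$ be a product, in either order, of one of $a_+,a_+^*$ with one of $a_-,a_-^*$. Then $\|\Pi\|_2^2=\tau(S_+S_-)$, where $S_\pm$ is $a_\pm a_\pm^*$ or $a_\pm^*a_\pm$. By Step 1, this differs from the left-hand side of \eqref{Eq:Key} by at most
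\[
E\big(\|S_-\|_2+\|a_++a_+^*\|_2\big)\le5E\sqrt{2L}\le8E\sqrt L.
\]
We conclude that
\begin{equation}\label{Eq:Products}
\|\Pi\|_2^2+E^2\le\Delta.
\end{equation}
In particular $\Delta\ge0$. Transposing $A$ leaves $L$, $M$ and $E$ unchanged, and interchanges left and right truncation. So everything in Steps 1 and 2 holds for $\tilde\theta_\pm$ and $\tilde a_\pm$ as well.

\medskip
\emph{Step 3: $a_\pm$ is close to $\tilde a_\pm$.}
We have $\theta_+\tilde\theta_-=u(1-A^2)v=\theta_-\tilde\theta_+$. Multiply by $\theta_+^*$ on the left and by $\tilde\theta_+^*$ on the right. Then \eqref{Eq:Unitary} gives
\[
\|\tilde\theta_-\tilde\theta_+^*-\theta_+^*\theta_-\|_2\le4E.
\]
Put $b_\pm=a_\pm-\tilde a_\pm$. The function inside this norm equals $b_+^*+b_-+\tilde a_-\tilde a_+^*-a_+^*a_-$. By \eqref{Eq:Products}, $\|b_+^*+b_-\|_2\le6\sqrt\Delta$. The functions $b_\pm$ are analytic, with the same self-adjoint value at the origin, so $\tau(b_+b_-)\ge0$. Therefore
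\begin{equation}\label{Eq:Close}
\|b_+\|_2^2+\|b_-\|_2^2\le\|b_+^*+b_-\|_2^2\le36\Delta.
\end{equation}

\medskip
\emph{Step 4: conclusion.}
Each term in \eqref{Eq:Wronskian} satisfies $\|a_\pm'\tilde a_\mp\|_\sigma\le3\sqrt{2L}$. We may therefore assume that $\Delta\le L$ and $L>0$. Apply Lemma \ref{Lem:Outer} with $W=|\varepsilon|$. The resulting function $p$ satisfies
\[
p\theta_+\theta_+^*p^*\le p(1+|\varepsilon|)p^*=1,\qquad\|1-p\|_2^2\le\tfrac12E^2.
\]
Put $a=1-p\theta_+$. Then $\|1-a\|_\infty\le1$ and $\|a-a_+\|_2\le E$. By \eqref{Eq:Products}, $\|aa_-\|_2\le4\sqrt\Delta$. So Lemma \ref{Lem:Disjoint} applies, with $b=a_-$, $\ell=4\sqrt L$ and $\delta=\sqrt{\Delta/L}$. Using also \eqref{Eq:Product} and \eqref{Eq:Close}, we find that
\begin{align*}
\|a_+'\tilde a_-\|_\sigma&\le\|a_+'b_-\|_\sigma+\|(a_+-a)'a_-\|_\sigma+\|a'a_-\|_\sigma\\
&\lesssim\sqrt\Delta+E+(\Delta/L)^{1/32}\sqrt L\lesssim(\Delta/L)^{1/32}\sqrt L.
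\end{align*}
The same argument, with the signs interchanged, bounds $a_-'\tilde a_+$. In view of \eqref{Eq:Wronskian}, Lemma \ref{Lem:Rigid} follows.\qed

\section{Proof of Theorem \ref{Thm:Carleson}}\label{Sec:Carleson}

If $\mu\le\mu_++\mu_-$, then $\|\mu\|_{\rm int}\lesssim\|\mu_+\|_++\|\mu_-\|_-$, by testing on reproducing kernels. For the converse we interpolate $\mu$ by the derivative of a Nehari--Page symbol, and then split the symbol by Theorem \ref{Thm:Hankel}.

For a half-open dyadic arc $I$, let $T_I=\{z\in Q_I:|z|<1-m(I)/2\}$. These sets partition $\D$, and each dyadic box $Q_I$ is a union of them. We begin with the case where $\HC=\C^N$ and
\begin{equation}\label{Eq:Discrete}
\mu=\sum_{j=1}^J\beta_j^*\beta_j\,\delta_{z_j},\qquad\mu(Q_I)\le m(I)\ \text{ for all dyadic }I,
\end{equation}
with $N\times N$ matrices $\beta_j$. Let $I_j$ be the dyadic arc for which $z_j\in T_{I_j}$.

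The next lemma is a form of the noncommutative Fefferman inequality of Pisier and Xu \cite{PX}. We include their argument, adapted to our setting.

\begin{lemma}\label{Lem:Tent}
Let $\xi_1,\dots,\xi_J$ be $N\times N$ matrices, and let $S=\big(\sum_j\xi_j^*\xi_j1_{I_j}/m(I_j)\big)^{1/2}$. Then $\big|\sum_j\tr(\beta_j^*\xi_j)\big|\le\sqrt2\,\tau(S)$.
\end{lemma}

\begin{proof}
Order the indices so that $m(I_j)$ is nonincreasing. For $\eta>0$ and $0\le j\le J$, put
\[
S_j=\Big(\eta+\sum_{i\le j}\xi_i^*\xi_i1_{I_i}/m(I_i)\Big)^{1/2}.
\]
For $j\ge1$ the function $S_j$ has a constant value $c_j$ on $I_j$. Also $S_j-S_{j-1}=d_j1_{I_j}$ for a constant matrix $d_j$, and $d_j\ge0$ because the square root is operator monotone. By the Cauchy--Schwarz inequality,
\[
\Big|\sum_j\tr(\beta_j^*\xi_j)\Big|^2\le\sum_j\tr(\xi_j^*\xi_jc_j^{-1})\ \sum_j\tr(\beta_j^*\beta_jc_j).
\]
For the first factor we note that
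\[
\tr(\xi_j^*\xi_jc_j^{-1})=\tau\big((S_j^2-S_{j-1}^2)S_j^{-1}\big)\le2\tau(S_j-S_{j-1}),
\]
the difference being $\|(S_j-S_{j-1})S_j^{-1/2}\|_2^2$. So this factor is at most $2\tau(S_J)$. For the second, $c_j\le S_0+\sum_{i:I_i\supseteq I_j}d_i$. By \eqref{Eq:Discrete} it is therefore at most $\tr S_0+\sum_im(I_i)\tr d_i=\tau(S_J)$. Now let $\eta\to0$.
\end{proof}

Let $k_j(z)=(1-|z_j|^2)^{3/2}(1-\bar z_jz)^{-2}$, and let $X_\xi$ be the block column with blocks $k_j\xi_j$. Since $|k_j|^2\gtrsim1/m(I_j)$ on $I_j$, we have $X_\xi^*X_\xi\gtrsim S^2$, and so $\|X_\xi\|_1\gtrsim\tau(S)$. By Lemma \ref{Lem:Tent} and the Hahn--Banach theorem, there is a block column $b$ on $\T$ such that
\[
\|b\|_\infty\lesssim1,\qquad\tau(b^*X_\xi)=\sum_j\tr(\beta_j^*\xi_j)\quad\text{for all }\xi.
\]
Let $\phi=P_+b$, and denote the blocks of a block column by subscripts. The last identity says that
\[
\beta_j=\int_\T b_j\overline{k_j}\,dm=(1-|z_j|^2)^{3/2}(D\phi_j)(z_j).
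\]

Apply Theorem \ref{Thm:Hankel} to $\phi$, adding zero columns to make it square and discarding the extra columns afterwards. We get $\phi=\psi+\rho$, with $\|\psi\|_\infty+\|\rho\|_\CC\lesssim1$. Since $\rho=P_+(b-\psi)$, we also have $\|D\rho(z)\|\lesssim(1-|z|^2)^{-1}$. Define
\begin{gather*}
\beta_j^+=(1-|z_j|^2)^{3/2}(D\psi_j)(z_j),\qquad\beta_j^-=(1-|z_j|^2)^{3/2}(D\rho_j)(z_j),\\
\mu_\pm=2\sum_j(\beta_j^\pm)^*\beta_j^\pm\,\delta_{z_j}.
\end{gather*}
Then $\beta_j=\beta_j^++\beta_j^-$, and hence $\mu\le\mu_++\mu_-$.

We check the two embeddings. Let $B_j$ and $B_j'$ be the discs centred at $z_j$ with radii $(1-|z_j|)/4$ and $(1-|z_j|)/2$. Write $d\nu=(1-|z|^2)\,dA$, and let $f\in\PC_1$. By subharmonicity,
\[
\sum_j\|\beta_j^+f(z_j)\|^2\lesssim\sum_j\int_{B_j}\|(D\psi_j)f\|^2\,d\nu\le\int_\D\|(D\psi)f\|^2\,d\nu\lesssim1.
\]
The middle inequality holds, however the discs overlap, because different $j$ refer to different blocks. The last follows from $(D\psi)f=D(\psi f)-z\psi f'$. Thus $\|\mu_+\|_+\lesssim1$.

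In the same way,
\[
\sum_j\|\beta_j^-f(\bar z_j)\|^2\lesssim\sum_j\int_{B_j}\|(D\rho_j)(z)f(\bar z_j)\|^2\,d\nu(z).
\]
With $f(\bar z)$ in place of $f(\bar z_j)$, the right-hand side is at most $\|\rho\|_\CC^2$. To control the difference, note that for any constant matrix $T$ and any $z\in B_j$, subharmonicity gives
\[
\|T(f(\bar z)-f(\bar z_j))\|^2\lesssim\int_{B_j'}\|Tf'(\bar w)\|^2\,dA(w).
\]
Every product $B_j\times B_j'$ lies in the set
\[
\Omega=\big\{(z,w)\in\D^2:|z-w|\le\tfrac32(1-|w|),\ 1-|z|\ge\tfrac12(1-|w|)\big\}.
\]
Taking $T=(D\rho_j)(z)$ and summing over $j$, we bound the contribution of the difference by a constant times
\[
\iint_\Omega\|(D\rho)(z)f'(\bar w)\|^2\,d\nu(z)\,dA(w)\lesssim\int_\D\|f'(\bar w)\|^2(1-|w|)\,dA(w)\lesssim1.
\]
Thus $\|\mu_-\|_-\lesssim1$, and the theorem holds for measures of the form \eqref{Eq:Discrete}.

Finally, let $\mu$ be any measure with $\|\mu\|_{\rm int}\le1$. Partition $\{|z|<1-2^{-N}\}$ into finitely many Borel sets of diameter at most $1/N$, each contained in one $T_I$. In each of these sets, move the mass of $P_N\mu P_N$ to one point of the set, and discard the mass outside their union. The resulting measure $\mu^N$ is of the form \eqref{Eq:Discrete}. Moreover $\int\chi\,d\mu^N\to\int\chi\,d\mu$ in the weak operator topology, for every $\chi\in C_c(\D)$.

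Choose $\mu_\pm^N$ as above. Testing on constants shows that $\|\mu_\pm^N(\D)\|\lesssim1$. Along a subsequence, therefore, $\mu_\pm^N$ converges in the same sense to a positive $\LC$-valued measure $\mu_\pm$. Clearly $\mu\le\mu_++\mu_-$. For $f\in\PC_1$, and $\chi\in C_c(\D)$ with $0\le\chi\le1$,
\[
\int_\D\chi\,\langle d\mu_+f,f\rangle=\lim_N\int_\D\chi\,\langle d\mu_+^Nf,f\rangle\lesssim1.
\]
Letting $\chi$ increase to $1$ gives $\|\mu_+\|_+\lesssim1$. The same argument gives $\|\mu_-\|_-\lesssim1$.\qed

\end{document}
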